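\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\title{On the dimension of the span of shifted powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia-Marco, Koiran and Pecatte proved that $s$ complex polynomials of the
form $(x-a)^e$ whose exponents satisfy the P\'olya condition span a space of
dimension at least $(1-\sqrt{2}/2)(s-1)$. We give a short, self-contained
proof of the stronger bound $(s+1)/3$. It consists in counting the roots of
a single Wronskian. The same count recovers their results on complex families
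with large exponents, and a few more lines raise the bound to $0.43\,s$. We
also show that the constant cannot exceed $2/3$ over the complex numbers.
\end{abstract}

\section{Introduction}

Let $\KK$ be a field of characteristic $0$. A \emph{shifted power} is a
polynomial $(x-a)^e$ with \emph{node} $a\in\KK$ and \emph{exponent} $e\in\NN$.
Throughout the paper,
\[
  F=\{f_1,\dots,f_s\},\qquad f_i=(x-a_i)^{e_i},
\]
denotes a family of $s\geq 1$ shifted powers in which the pairs $(a_i,e_i)$
are distinct, and $\langle F\rangle$ denotes its linear span. We want to bound
$\dim\langle F\rangle$ from below.

The polynomials of degree less than $j$ form a space of dimension $j$, so
every linearly independent family has the following property.

\begin{definition}\label{def:polya}
The family $F$ satisfies the \emph{P\'olya condition} if, for every $j\in\NN$,
at most $j$ of the exponents $e_1,\dots,e_s$ are less than $j$. Equivalently,
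for $1\leq j\leq s$, the $j$-th smallest exponent is at least $j-1$.
\end{definition}

This condition is inherited by subfamilies. It does not imply independence,
as $\{x,(x-1)^2,(x+1)^2\}$ shows. The main theorem of Garc\'ia-Marco, Koiran
and Pecatte is that it does force the dimension to be linear in $s$.

\begin{theorem}[Theorem 4.8 in \cite{GKP18}]\label{thm:old}
If a family $F$ of $s$ complex shifted powers satisfies the P\'olya condition,
then $\dim\langle F\rangle\geq\bigl(1-\frac{\sqrt2}{2}\bigr)(s-1)$.
\end{theorem}

For real nodes they obtain $\lfloor s/2\rfloor+1$
\cite[Proposition 4.4]{GKP18}. That bound comes from real Birkhoff
interpolation \cite{AS69,GK17} and is not available over $\CC$. We prove the
following statement, which implies Theorem~\ref{thm:old} because
$1-\sqrt2/2<1/3$.

\begin{theorem}\label{thm:main}
Over any field of characteristic $0$, if $F$ satisfies the P\'olya condition,
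then $\dim\langle F\rangle\geq (s+1)/3$.
\end{theorem}

The proof in \cite{GKP18}, which is the only earlier one known to us, first
discards the lower half of the family. It then constructs, by counting
unknowns in a linear system, a differential equation that depends on three
parameters and is satisfied by the remaining polynomials. A separate
elimination argument shows that the nodes are roots of the leading coefficient,
with multiplicity when they are repeated. A suitable choice of the parameters
finishes the proof.

Our proof has no auxiliary equation and no parameters. If
$r=\dim\langle F\rangle$, each $f_i$ accounts for at least $e_i-r+1$ roots of
the Wronskian of $\langle F\rangle$. The elements of a basis already account
for all but at most $\binom r2$ of the roots, which leaves little room for the
other elements. Repeated nodes need no separate treatment.

\subsection*{Related work}

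Shifted powers were studied in \cite{KKPS,GK17} as a test case for lower
bounds in algebraic complexity, and Wronskians have long been applied to sums
of powers \cite{NS79,KKPS}. In particular, factoring powers out of the columns
of the Wronskian of an independent family is done in
\cite[Section 2.1]{GKPrec}. The first version of that paper derived a
differential equation from the factored determinant.

The root count itself is classical. It is an instance of the Pl\"ucker formula
for linear series \cite{EH83}. Granville \cite{Gra26} gives a general
inequality of this type for arbitrary spanning sets, and
Proposition~\ref{prop:key} below can be deduced from either source. Choosing a
new basis at each point to get a root of high multiplicity is also the method
of Guruswami and Kopparty \cite{GuKo16}; see \cite{PSTX} for another recent
use. We claim no novelty for this technique. Our contribution is to observe
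that, applied to the elements of $F$ outside a basis, it gives
Theorem~\ref{thm:old} almost at once and with a better constant. None of the
cited results is used in our proofs.

\subsection*{Organization of the paper}

Section~\ref{sec:wronskian} proves the one inequality that we need.
Section~\ref{sec:independence} reads off from it the criterion of \cite{GKP18}
for linear independence over $\CC$. Section~\ref{sec:dim} contains the
dimension bounds. The complete proof of Theorem~\ref{thm:main} consists of
Section~\ref{sec:wronskian} and the single paragraph of
Section~\ref{sec:main}.

\section{The Wronskian}\label{sec:wronskian}

\subsection{Definitions}

Let $V\subseteq\KK[x]$ be a vector space with basis $g_1,\dots,g_r$, where
$r\geq1$. Its \emph{Wronskian} is the polynomial
\[
  W=\det\bigl(g_j^{(k)}\bigr)_{0\leq k\leq r-1,\ 1\leq j\leq r}.
\]
A change of basis multiplies this matrix on the right by an invertible
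constant matrix, and so multiplies $W$ by a nonzero constant. We may therefore
compute the degree of $W$, or the multiplicity of any root, in whichever basis
we like. We recall the following standard fact with its usual proof
(see, e.g., \cite{BD10}).

\begin{lemma}\label{lem:nonzero}
The polynomial $W$ is nonzero.
\end{lemma}

\begin{proof}
Take a basis of monic polynomials of distinct degrees $d_1,\dots,d_r$. The
coefficient of $x^{\sum_j d_j-\binom r2}$ in $W$ is the determinant with
entries $d_j(d_j-1)\cdots(d_j-k+1)$. Row operations turn it into the
Vandermonde determinant $\det(d_j^{\,k})$, which is nonzero in
characteristic~$0$.
\end{proof}

\subsection{Roots of the Wronskian}

We write $t_+=\max(t,0)$. The next proposition does not assume the P\'olya
condition.

\begin{proposition}\label{prop:key}
Let $r=\dim\langle F\rangle$, and let $B\subseteq\{1,\dots,s\}$ be such that
$(f_i)_{i\in B}$ is a basis of $\langle F\rangle$. Then
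\begin{equation}\label{eq:key}
  \sum_{i\notin B}(e_i-r+1)_+\ \leq\ \binom r2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $W\neq0$ be the Wronskian of $\langle F\rangle$. In the basis
$(f_i)_{i\in B}$, every nonzero term in the expansion of the determinant has
degree $\sum_{i\in B}e_i-(0+1+\dots+(r-1))$. Hence
\begin{equation}\label{eq:upper}
  \deg W\ \leq\ \sum_{i\in B}e_i-\binom r2 .
\end{equation}

Now fix a node $a$. The $f_i$ with $a_i=a$ have distinct degrees, so they can
be completed to a basis of $\langle F\rangle$. In that basis, the column of
each such $f_i$ is divisible by $(x-a)^{(e_i-r+1)_+}$, because at most $r-1$
derivatives are taken. Thus $W$ vanishes at $a$ to order at least
$\sum_{i:\,a_i=a}(e_i-r+1)_+$. Summing over the distinct nodes gives
\begin{equation}\label{eq:lower}
  \deg W\ \geq\ \sum_{i=1}^s(e_i-r+1)_+
  \ \geq\ \sum_{i\in B}e_i-r(r-1)+\sum_{i\notin B}(e_i-r+1)_+ .
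\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} yields \eqref{eq:key}.
\end{proof}

In the rest of the paper, $r\geq1$ denotes $\dim\langle F\rangle$, and $B$
indexes a basis of $\langle F\rangle$ extracted from $F$.

\section{Linear independence}\label{sec:independence}

A single term of the sum in \eqref{eq:key} is enough to recover
\cite[Proposition 3.5]{GKP18}.

\begin{proposition}\label{prop:independence}
If $e_i\geq s(s-1)/2$ for all $i$, then $f_1,\dots,f_s$ are linearly
independent.
\end{proposition}

\begin{proof}
If $r<s$, some index $i$ lies outside $B$. By \eqref{eq:key}, it satisfies
$e_i\leq\binom r2+r-1<\binom{r+1}2\leq\binom s2$, contrary to the hypothesis.
\end{proof}

\section{Dimension lower bounds}\label{sec:dim}

\subsection{The P\'olya condition}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $s\geq3r$. Then at least $2r$ indices lie outside $B$. By the
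P\'olya condition, the $j$-th smallest of the corresponding exponents is at
least $j-1$, so it contributes at least $j-r$ to the sum in \eqref{eq:key}.
Taking $j=r+1,\dots,2r$, we get $1+2+\dots+r\leq\binom r2$, which is false.
Hence $s\leq3r-1$.
\end{proof}

\subsection{Large exponents}

In \cite{GKP18}, Theorem~\ref{thm:old} is derived from the case $\alpha=1$ of
the following bound \cite[Proposition 4.6]{GKP18}. We did not need it above,
but it also follows from \eqref{eq:key}, with the same constant.

\begin{proposition}\label{prop:large}
Let $\alpha>0$. If $e_i\geq\alpha s$ for all $i$, then
$\dim\langle F\rangle>\bigl(1+\alpha-\sqrt{1+\alpha^2}\,\bigr)s$.
\end{proposition}

\begin{proof}
The sum in \eqref{eq:key} has $s-r$ terms, each at least $\alpha s-r$.
Therefore $(s-r)(\alpha s-r)<r^2/2$. This says that the polynomial
$t^2-2(1+\alpha)t+2\alpha$ is negative at $t=r/s$. So $r/s$ exceeds its
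smaller root, which is $1+\alpha-\sqrt{1+\alpha^2}$.
\end{proof}

\subsection{A better constant}

The proof of Theorem~\ref{thm:main} works with any basis. We gain by choosing
the basis greedily, since this leaves the largest possible exponents outside
it. Let $\rho=0.4301\ldots$ be the unique solution of $(1-\rho)^3=\rho^2$ in
the interval $(0,1)$.

\begin{theorem}\label{thm:better}
If $F$ satisfies the P\'olya condition, then
$\dim\langle F\rangle\geq\rho s$.
\end{theorem}

\begin{proof}
Number the family so that $e_1\leq\dots\leq e_s$; then $e_i\geq i-1$. Put
$r_0=0$ and $r_j=\dim\langle f_1,\dots,f_j\rangle$, and take
$B=\{i: r_i>r_{i-1}\}$. By induction on $s$, we may assume that
$r_j\geq\rho j$ for all $j<s$.

Suppose that $r<\rho s$. For $j<s$, the number $N_j$ of indices $i>j$ outside
$B$ satisfies
\[
  N_j=(s-j)-(r-r_j)\geq(1-\rho)(s-j).
\]
Since $e_i-r+1\geq i-r$, Proposition~\ref{prop:key} gives
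\[
  \binom r2\ \geq\ \sum_{i\notin B}(i-r)_+\ =\ \sum_{j=r}^{s-1}N_j
  \ \geq\ \frac{(1-\rho)(s-r)^2}{2}\ >\ \frac{(1-\rho)^3s^2}{2}.
\]
The last quantity equals $\rho^2s^2/2$, which exceeds $r^2/2$. This is a
contradiction.
\end{proof}

In the other direction, \cite[Lemma 4.5]{GKP18} exhibits real families that
satisfy the P\'olya condition and have dimension $(3s-1)/4$. Over $\CC$ the
dimension can be smaller. The example below uses a variant of the identity
with roots of unity from \cite{GK17} (see also
\cite[Proposition 1.5]{GKP18}).

\begin{proposition}\label{prop:example}
For every $m\geq1$ there is a family of $s=3m$ complex shifted powers that
satisfies the P\'olya condition and spans a space of dimension at most $2s/3$.
\end{proposition}

\begin{proof}
Let $d=3m-1$, let $\xi$ be a primitive $2m$-th root of unity, and set
\[
  F=\{x^i : m\leq i<2m\}\ \cup\ \{(x+\xi^j)^d : 0\leq j<2m\}.
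\]
The $m$ monomials have exponents at least $m$, and the other elements have
exponent $s-1$, so the P\'olya condition holds. If $m\leq i<2m$, then $i$ is
the only integer in $[0,d]$ congruent to $i$ modulo $2m$. The binomial theorem
then gives
\[
  \sum_{j=0}^{2m-1}\xi^{\,j(i-d)}(x+\xi^j)^d
  =\sum_{l=0}^d\binom dl x^l\sum_{j=0}^{2m-1}\xi^{\,j(i-l)}
  =2m\binom di x^i .
\]
Hence the $2m$ powers of exponent $d$ span $\langle F\rangle$.
\end{proof}

\section{Conclusion}

The three main bounds of \cite{GKP18} for complex nodes that we have
considered, namely the independence criterion and the two dimension bounds,
all follow from inequality~\eqref{eq:key}. Let $c$ be the largest constant
such that $\dim\langle F\rangle\geq c\,|F|$ for every complex family satisfying
the P\'olya condition. Theorem~\ref{thm:better} and
Proposition~\ref{prop:example} show that $0.43<c\leq2/3$. We do not know
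whether $c\geq1/2$, as is the case over $\RR$.

The argument does not settle the two conjectures of \cite{GKP18} on linear
independence. When $r=s-1$ the sum in \eqref{eq:key} has only one term, and
the bound that it gives on the exponents is quadratic in $s$, whereas the
conjectures call for a linear one.

\end{document}
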